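\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ex}{\operatorname{ex}}

\title{Light Tree Covers and Spanning Tree Covers in Doubling Graphs\\ via Path Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{$(1+\eps)$-tree cover}, each distance of a graph or metric is approximated within a factor $1+\eps$ by at least one of a given set of trees. Chang, Conroy, Le, Solomon, and Than [STOC'25] proved that doubling metrics have such covers in which the number of trees, their lightness, and their degrees are all constant. The core of their work is a cover of any doubling graph by a constant number of its own spanning trees, built from cluster aggregation, strong-diameter hierarchical partitions, preservable sets, and sketch graphs.

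We give a short proof of both theorems that uses no partition of the graph. Each tree grows one shortest path at a time, and the spanning tree cover follows from the packing bound and the triangle inequality. In doubling dimension $d$ we obtain $2^{O(d)}\eps^{-2d}\log(2/\eps)$ trees, which sharpens the earlier bound of $\eps^{-\tilde O(d)}$.
\end{abstract}

\section{Introduction}

\paragraph{Spanners.}
A \emph{$t$-spanner} of a weighted graph is a spanning subgraph in which no distance grows by more than a factor $t$. A finite metric is treated as a complete graph. The \emph{lightness} of a subgraph is its weight divided by the weight of a minimum spanning tree. The \emph{doubling dimension} of a metric is the least $d$ such that each ball is covered by at most $2^d$ balls of half its radius; for a graph, we use its shortest path metric. For $\eps\in(0,1)$, every finite metric of doubling dimension $d$ has\footnote{As usual, $\eps^{-O(d)}$ stands for $(2/\eps)^{O(d)}$. The constants hidden in our bounds are absolute.}
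\begin{itemize}
\item[(S1)] a $(1+\eps)$-spanner of lightness $\eps^{-O(d)}$ (\cite[Theorem~1]{BLW19}, improving on \cite{Got15}), and
\item[(S2)] a $(1+\eps)$-spanner of maximum degree $\eps^{-O(d)}$ \cite{CGMZ16}.
\end{itemize}

\paragraph{Tree covers.}
A \emph{$t$-tree cover} is a set of trees on the input points such that no tree shortens a distance, and each distance is stretched by at most $t$ in some tree. Its \emph{sparsity} is the number of trees, and its \emph{individual lightness} is the largest lightness of a tree. Covers with stretch $1+\eps$ and constant sparsity were found by Arya et al.~\cite{ADM95} for Euclidean spaces and by Bartal, Fandina, and Neiman~\cite{BFN22} for doubling metrics. La et al.~\cite{LLS26} obtained nearly optimal sparsity together with constant degree. These constructions do not guarantee constant lightness.

Constant lightness was first achieved by Chang, Conroy, Le, Solomon, and Than~\cite{CCLST25}. They cover a light spanner by its own spanning trees, which is much harder than covering a metric. They first build hierarchical partitions whose clusters induce subgraphs of small diameter, relying on the cluster aggregation theorem of Busch et al.~\cite{BCF23}. They then route a system of cluster-disjoint paths through each cluster and analyze it in an auxiliary graph. We know of no other proof. Elkin and Shabat~\cite{ES26} recently gave a simple and general method for spanning tree covers, but its number of trees carries a factor $\log n$ on $n$-vertex graphs.

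\begin{question}\label{q}
Can a doubling graph be covered by a constant number of spanning trees using only nets and shortest paths?
\end{question}

\subsection{Main contribution}

We show that it can. This gives a short proof of the main theorem of \cite{CCLST25}, with sparsity $\eps^{-O(d)}$ in place of $\eps^{-\tilde O(d)}$.

\begin{theorem}\label{thm:light}
Let $\eps\in(0,1)$. Every finite set $S$ of points in a metric of doubling dimension $d$ has a $(1+\eps)$-tree cover whose sparsity, individual lightness, and maximum degree are all $\eps^{-O(d)}$.
\end{theorem}

\paragraph{Spanning tree cover.}
The work lies in the following theorem, which answers Question~\ref{q}. We prove it from first principles.

\begin{theorem}\label{thm:span}
Let $\eps\in(0,1)$, and let $G$ be a connected graph with positive edge weights and doubling dimension $d$. One can construct $2^{O(d)}\eps^{-2d}\log(2/\eps)$ spanning trees of $G$ that form a $(1+\eps)$-tree cover.
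\end{theorem}

\paragraph{Light tree cover.}
Theorem~\ref{thm:light} follows by the reduction of \cite{CCLST25}. This is our only use of (S1) and (S2). Some form of them is unavoidable, since the union of the trees in Theorem~\ref{thm:light} is a light spanner of bounded degree.

\begin{proof}[Proof of Theorem~\ref{thm:light}]
The submetric on $S$ has doubling dimension at most $2d$. Put $\eta=\eps/7$, and let $H_1$ and $H_2$ be $(1+\eta)$-spanners of $S$ given by (S1) and (S2). Replace each edge of $H_1$ by a shortest path of $H_2$, and let $G$ be the union of these paths. Then $G$ is a $(1+\eta)^2$-spanner of $S$ with lightness and degree $\eps^{-O(d)}$. Its distances are within a factor $2$ of those of $S$, so its doubling dimension is $O(d)$. Apply Theorem~\ref{thm:span} to $G$ with parameter $\eta$. Each tree inherits the weight and degree bounds of $G$, and the stretch is $(1+\eta)^3\le1+\eps$.
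\end{proof}

If the input is a doubling graph, taking $H_2$ to be the graph itself gives a light cover by spanning trees. The path-reporting oracle of \cite{CCLST25} uses the spanning tree cover as a black box, so it also carries over. Their routing scheme uses the hierarchies to select a tree, and we do not revisit it.

\subsection{Organization}
Section~\ref{sec:overview} explains the idea and its relation to earlier work. Section~\ref{sec:alg} derives Theorem~\ref{thm:span} from two lemmas, which are proved in Sections~\ref{sec:amp} and~\ref{sec:serve}.

\section{Path Insertion: An Overview}\label{sec:overview}

\paragraph{Demands.}
A standard step reduces the problem to building one spanning tree for a sparse family of shortest paths, which we call \emph{demands}. A demand of scale $\rho$ has length $O(\rho/\eps)$. It asks that distances between the $\rho$-balls around its two ends be preserved up to an additive $O(\rho)$. Demands of the same scale are far apart, and distinct scales differ by a large factor. Grouping pairs in this way goes back to \cite{ADM95}; versions for nets appear in \cite{BFN22,KLMS22,LLS26}.

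\paragraph{Clean trees.}
We grow a tree and never delete an edge. Our rule is that \emph{a demand is served as soon as the tree comes near it, smaller scales first}. Suppose that adding a shortest path $P$ brings the tree near a demand for the first time. Around that demand, the tree then consists of $P$ and shallow subtrees hanging from $P$. So tree distances there are still almost correct, and three more paths suffice to serve the demand. Later additions cannot undo this, because they never change a distance within the tree.

\paragraph{Amplification.}
Serving a demand of scale $\rho$ attaches subtrees of depth $O(\rho/\eps)$. We must keep this loss from compounding across scales. To add a ball of a much larger radius $r$, we attach nets of the ball at scales $r/2,r/4,\dots,\rho$. The path lengths form a geometric series with sum $O(r)$, and each net contributes an error of only $\eps^{-O(d)}\rho$. The total error is thus logarithmic in $r/\rho$. Once $r/\rho$ is large the depth is at most $3r$, and the loss has disappeared.

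\paragraph{Relation to earlier work.}
Two ideas come from the preservable set lemma of \cite{CCLST25}. One is that a single inherited shortest path, their \emph{highway}, can be reconciled with a single local pair by stopping paths at first contact. The other is to control depth by attaching paths from coarse to fine scales. Chang et al.\ use partitions and cluster-disjoint paths to ensure that each cluster sees only one highway. Our contribution is to get this from the order of insertions. All our paths are shortest paths of $G$ itself, so distances in induced subgraphs never arise.

\section{Spanning Tree Cover Construction}\label{sec:alg}

Fix $G=(V,E,w)$ and $\eps$ as in Theorem~\ref{thm:span}. We may assume $|V|\ge2$, so $d\ge1$. Write $\delta$ for distance in $G$ and $\delta_T$ for distance in a subtree $T$ of $G$. Let $B(X,r)=\{u\in V:\delta(u,X)\le r\}$. A subgraph stands for its vertex set in this notation. We allow the empty tree, which is at distance $\infty$ from everything. Set
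\[
L=400/\eps,\qquad \chi=\lfloor(28L)^d\rfloor,\qquad
m=\text{the least positive integer with }2^m\ge 8L\chi m .
\]
Then $m=O(d\log L)$. Scale the weights so that the lightest edge has weight $L$.

\subsection{Nets and demands}

\begin{lemma}[Colored nets]\label{lem:net}
For every $X\subseteq V$ and $s>0$, there is a set $N\subseteq X$ with $X\subseteq B(N,s)$, colored with $\{1,\dots,\chi\}$ so that distinct points of the same color are more than $7Ls$ apart.
\end{lemma}

\begin{proof}
Let $N$ be a maximal subset of $X$ with pairwise distances greater than $s$. A ball of radius $7Ls$ is covered by at most $2^{d\lceil\log_2 14L\rceil}\le(28L)^d$ balls of radius $s/2$, so it contains at most $\chi$ points of $N$. Color $N$ greedily.
\end{proof}

We call $N$ a \emph{colored $s$-net} of $X$.

\begin{definition}[Demands]
Let $\rho_0\in(0,1]$ and $\rho_i=2^{mi}\rho_0$. A \emph{demand system} is a finite sequence $\cQ_1,\cQ_2,\dots$ of sets of shortest paths of $G$. The paths in $\cQ_i$, called \emph{level-$i$ demands}, must have length at most $L\rho_i$ and be pairwise more than $L\rho_i$ apart.

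A subtree $T$ \emph{serves} a level-$i$ demand with ends $x,y$ if it contains $B(x,\rho_i)\cup B(y,\rho_i)$ and
\[
\delta_T(u,v)\le\delta(u,v)+100\rho_i\qquad\text{for all }u\in B(x,\rho_i),\ v\in B(y,\rho_i).
\]
It is \emph{$i$-clean} if, for all $j\le i$, it serves every level-$j$ demand $Q$ with $\delta(Q,T)\le12\rho_j$. We denote the family of $i$-clean subtrees by $\cK_i$.
\end{definition}

A demand served by $T$ is served by every tree containing $T$. Every subtree is $0$-clean, and the empty tree is $i$-clean for all $i$.

\subsection{Extendable families}

A \emph{branch} of a subtree $T$ is a shortest path $P$ of $G$ whose last vertex is its only vertex in $T$. It may consist of one vertex. Any single vertex also counts as a branch of the empty tree. In all cases $T\cup P$ is a tree.

\begin{definition}[Insertion]
A family $\cK$ of subtrees is \emph{$(\rho,h)$-extendable} if for every $T\in\cK$ and every branch $P$ of $T$, with first vertex $v$, there is a tree $T'\in\cK$ such that:
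\begin{itemize}
\item[(E1)] $T'$ contains the tree $T\cup P$ and all vertices of $B(v,\rho)$.
\item[(E2)] Every \emph{new} vertex $u\in V(T')\setminus V(T)$ satisfies $\delta(u,P)\le h$ and $\delta_{T'}(u,T\cup P)\le h$.
\end{itemize}
Passing from $T$ to $T'$ is called \emph{inserting} $P$. The \emph{anchor} of a new vertex is the vertex of $T\cup P$ closest to it in $T'$.
\end{definition}

To insert an arbitrary shortest path that ends in $T$, we insert its prefix up to its first vertex in $T$.

\begin{lemma}[Amplification lemma]\label{lem:amp}
A $(\rho,2L\rho)$-extendable family is $(r,3r)$-extendable for $r=2^m\rho$.
\end{lemma}

\begin{lemma}[Serving lemma]\label{lem:serve}
For any demand system and $i\ge1$, if $\cK_{i-1}$ is $(\rho_i,3\rho_i)$-extendable, then $\cK_i$ is $(\rho_i,2L\rho_i)$-extendable.
\end{lemma}

\subsection{Building the cover}

\begin{corollary}\label{cor:one}
For every demand system, some spanning tree of $G$ serves all the demands.
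\end{corollary}

\begin{proof}
Balls of radius $\rho_0$ are single vertices, so $T'=T\cup P$ shows that $\cK_0$ is $(\rho_0,2L\rho_0)$-extendable. Applying the two lemmas alternately, $\cK_i$ is $(\rho_i,2L\rho_i)$-extendable for every $i$. Take $i$ larger than all levels, with $\rho_i$ at least the diameter of $G$, and insert a vertex into the empty tree. By (E1) the result spans $G$. It is $i$-clean and meets every demand, so it serves them all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
For each integer $k\ge1$ with $2^k$ at most the diameter of $G$, fix a colored $2^k$-net $N_k$ of $V$. We define one demand system for each $j\in\{0,\dots,m-1\}$ and each ordered pair $(c,c')$ of colors. Put $\rho_0=2^{-j}$, so that $\rho_i=2^k$ for $k=mi-j$. For each pair $(x,y)$ of points of $N_k$ with colors $(c,c')$ and $\delta(x,y)\le L\rho_i$, put one shortest path from $x$ to $y$ into $\cQ_i$.

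Two such pairs differ in some coordinate. The two points in that coordinate have the same color, so they are more than $7L\rho_i$ apart. The two paths are then more than $5L\rho_i$ apart, and we do have a demand system. Corollary~\ref{cor:one} gives one tree per system, for a total of $m\chi^2\le2^{O(d)}\eps^{-2d}\log(2/\eps)$ trees.

Given distinct $u,v\in V$, choose the integer $k$ with $L2^k/4<\delta(u,v)\le L2^k/2$. Since $\delta(u,v)\ge L$, we have $k\ge1$. Choose $x,y\in N_k$ within distance $2^k$ of $u,v$, respectively. Then $\delta(x,y)\le(L/2+2)2^k\le L2^k$, so some system has a demand from $x$ to $y$ at a level with $\rho_i=2^k$. Its tree $T$ satisfies
\[
\delta_T(u,v)\le\delta(u,v)+100\cdot2^k\le(1+400/L)\,\delta(u,v)=(1+\eps)\,\delta(u,v).\qedhere
\]
\end{proof}

\section{Amplification: Proof of Lemma~\ref{lem:amp}}\label{sec:amp}

Both lemmas use the same measure of error. Fix a nonempty set $Z$ of vertices of a subtree $T$. The \emph{excess} of $u\in T$ is $\ex(u)=\delta_T(u,Z)-\delta(u,Z)$. It does not change as the tree grows. Since $\delta\le\delta_T$, the triangle inequality gives
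\begin{equation}\label{eq:lip}
\ex(u)\le\ex(a)+2\delta_T(u,a)\qquad\text{for all }u,a\in T.
\end{equation}

\begin{observation}\label{obs:ex}
Let $W$ be a path of length $\delta(p,Z)$ from a vertex $p$ to $Z$. If $W$ is inserted into $T$ within a $(\rho,h)$-extendable family, then each new vertex has excess at most
\[
2h+\max\{\ex(a):a\in T\cap B(W,2h)\}.
\]
\end{observation}

\begin{proof}
Let $u$ be a new vertex with anchor $a$. Then $a\in B(W,2h)$ by (E2), and $\ex(u)\le\ex(a)+2h$ by~\eqref{eq:lip}. If $a\in T$ we are done. Otherwise $a$ precedes the first vertex $b$ of $W$ in $T$. Moving from $b$ to $a$ along $W$ increases the distance to $Z$ by exactly $\delta(a,b)$, both in $G$ and in the new tree. So $\ex(a)=\ex(b)$, and $b\in T\cap W$.
\end{proof}

Now let $\cK$ be $(\rho,h)$-extendable with $h=2L\rho$. By the choice of $m$,
\begin{equation}\label{eq:r}
r=2^m\rho\ge4\chi mh .
\end{equation}
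Let $P$ be a branch of $T\in\cK$ with first vertex $v$, and put $X=B(v,r)$. We build $T'$ by a sequence of insertions with parameters $(\rho,h)$, so $T'\in\cK$.

\paragraph{Algorithm.}
Insert $P$. Then run $m$ phases, for $s=r/2,r/4,\dots,\rho$. In phase $s$, let $Z$ be the vertex set of the tree at the start of the phase, and take a colored $s$-net $N$ of $X$. For each $p\in N$, in order of color, insert a shortest path $W_p$ from $p$ to $Z$.

\paragraph{Property (E1).}
In the last phase, the balls $B(p,\rho)$ with $p\in N$ cover $X$, and each of them ends up in the tree. So $T'$ contains $X$ as well as $T\cup P$.

\paragraph{Property (E2).}
At the start of phase $s$ we have $X\subseteq B(Z,2s)$, because $Z$ contains the net of the previous phase, or contains $v$ if this is the first phase. Thus $W_p$ has length at most $2s$. A vertex $u$ added with $W_p$ is within distance $h$ of $W_p$, so
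\begin{equation}\label{eq:near}
\delta(u,p)\le2s+h\qquad\text{and}\qquad\delta(u,Z)\le2s+h .
\end{equation}
In particular $\delta(u,P)\le\delta(u,v)\le r+2s+h\le3r$.

Measure excess with respect to $Z$; it is zero on $Z$. We have $B(W_p,2h)\subseteq B(p,2s+2h)$, and net points of the same color are more than $7Ls\ge4s+3h$ apart. So by~\eqref{eq:near}, $B(W_p,2h)$ contains no vertex added for another point of the color of $p$. Observation~\ref{obs:ex} and induction on $c$ now show that vertices added for color $c$ have excess at most $2ch$. Hence every vertex $u$ added in phase $s$ satisfies
\[
\delta_{T'}(u,Z)\le2s+h+2\chi h\le2s+3\chi h .
\]
The vertices added when inserting $P$ satisfy (E2) with bound $h$. Going back through the phases and using~\eqref{eq:r}, every new vertex $u$ therefore satisfies
\[
\delta_{T'}(u,T\cup P)\le h+\sum_s(2s+3\chi h)\le2r+4\chi mh\le3r .
\]
This proves Lemma~\ref{lem:amp}.\qed

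\section{Serving Demands: Proof of Lemma~\ref{lem:serve}}\label{sec:serve}

Put $\rho=\rho_i$ and $h=3\rho$, and let $P$ be a branch of $T\in\cK_i\subseteq\cK_{i-1}$. We build $T'$ by insertions within $\cK_{i-1}$ with parameters $(\rho,h)$, so $T'$ is $(i-1)$-clean.

\paragraph{Algorithm.}
Insert $P$, and call the result $T_1$. Call a level-$i$ demand $Q$ \emph{pending} if $\delta(Q,T_1)\le4h$ and $T$ does not serve $Q$. For each pending demand $Q$ in turn, with ends $x$ and $y$:
\begin{enumerate}
\item Insert a path $R$ of length $\delta(Q,T_1)$ from a vertex $q\in Q$ to a vertex $b\in T_1$.
\item Insert the subpath of $Q$ from $x$ to $q$, and then the subpath of $Q$ from $y$ to $q$.
\end{enumerate}
These steps add vertices only in $B(Q,5h)$, and their anchors lie in $B(Q,6h)$. Level-$i$ demands are more than $L\rho>11h$ apart. So when the turn of $Q$ comes, the current tree has the same vertices in $B(Q,6h)$ as $T_1$. In particular, $R$ is a branch of the current tree, and all anchors in Step~1 lie in $T_1\cup R$. Also, since $T$ is $i$-clean and $4h=12\rho$, every pending demand satisfies
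\begin{equation}\label{eq:far}
\delta(Q,T)>4h .
\end{equation}

\paragraph{Each pending demand $Q$ is served.}
Measure excess with respect to $Z=\{q\}$. First consider a vertex $a\in T_1\cap B(Q,3h)$, if there is one. Then $w(R)\le3h$, so $b\in B(Q,3h)$ as well. By~\eqref{eq:far}, both $a$ and $b$ were added when inserting $P$. Their anchors $a',b'$ lie in $B(Q,4h)$, so by~\eqref{eq:far} again they lie on $P$. As $P$ is a shortest path,
\[
\delta_{T_1}(a,b)\le\delta(a',b')+2h\le\delta(a,b)+4h\le\delta(a,q)+w(R)+4h .
\]
Continuing from $b$ to $q$ along $R$ gives $\ex(a)\le2w(R)+4h\le10h$.

A vertex of $B(Q,2h)$ added in Step~1 has its anchor either in $T_1\cap B(Q,3h)$ or on $R$, where the excess is zero. So by~\eqref{eq:lip}, after Step~1 all tree vertices in $B(Q,2h)$ have excess at most $12h$. By Observation~\ref{obs:ex}, each insertion in Step~2 raises this bound by at most $2h$. Thus after Step~2,
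\begin{equation}\label{eq:ex}
\ex(u)\le16h\qquad\text{for all tree vertices }u\in B(Q,2h).
\end{equation}
Step~2 puts $B(x,\rho)$ and $B(y,\rho)$ into the tree. Let $u\in B(x,\rho)$ and $v\in B(y,\rho)$. Since $q$ lies on a shortest path from $x$ to $y$,
\[
\delta_{T'}(u,v)\le\delta(u,q)+\delta(q,v)+32h\le\delta(x,y)+2\rho+32h\le\delta(u,v)+100\rho .
\]

\paragraph{The tree $T'$ is $i$-clean.}
Let $Q$ be a level-$i$ demand with $\delta(Q,T')\le4h$ that is not pending. Vertices added after $T_1$ lie within $5h$ of other level-$i$ demands, so they are more than $4h$ from $Q$. Hence $\delta(Q,T_1)\le4h$. As $Q$ is not pending, $T$ already serves it.

\paragraph{Properties (E1) and (E2).}
The tree $T_1$ already satisfies (E1), and its new vertices satisfy (E2) with bound $h$. Let $u$ be added for a pending demand $Q$. By~\eqref{eq:far}, $b$ is a new vertex of $T_1$. Since $w(R)\le4h$, both $\delta(q,P)$ and $\delta_{T'}(q,T\cup P)$ are at most $5h$. Therefore
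\[
\delta(u,P)\le\delta(u,q)+5h\le L\rho+10h .
\]
If $u$ was added in Step~1, its anchor lies in $T_1\cup R$, so $\delta_{T'}(u,T\cup P)\le6h$. If $u$ was added in Step~2, then $u\in B(Q,h)$, and~\eqref{eq:ex} gives
\[
\delta_{T'}(u,T\cup P)\le\delta(u,q)+16h+5h\le L\rho+22h .
\]
All these bounds are at most $2L\rho$, because $22h=66\rho$ and $L>400$. This proves Lemma~\ref{lem:serve}, and with it Theorems~\ref{thm:span} and~\ref{thm:light}.\qed

\end{document}
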